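\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{forest}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rk}[lemma]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\HH{\mathcal{H}}
\def\SL{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Cycle integrals along the Markov tree]{An exact formula for cycle integrals along the branches of the Markov tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bengoechea and Imamo\u{g}lu proved that the normalized cycle integrals of a modular function converge along each branch of the Markov tree, and that they eventually interlace. We give a short proof of both theorems. A change of variable shows that the $n$-th cycle integral on a branch is a linear function of $n$ plus a convergent power series in $\lambda^n$, for some $0<\lambda<1$. Convergence holds because this series is bounded, and interlacing is read off from its first nonzero term.
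\end{abstract}

\maketitle

\section{Introduction}

How well an irrational number $\theta$ can be approximated by rationals is measured by $\nu(\theta)=\liminf_{q\to\infty}q\|q\theta\|$, where $\|\cdot\|$ is the distance to $\Z$. By Hurwitz's theorem, $\nu(\theta)\leq 1/\sqrt5$. By Markov's theorem, the numbers with $\nu(\theta)>1/3$ fall into countably many $\mathrm{PGL}(2,\Z)$-classes, represented by the \emph{Markov quadratics} (see \cite{Aigner}). Their continued fractions are built from $[\overline{1,1}]$ and $[\overline{2,2}]$ by concatenating periods, and this arranges them in the \emph{Markov tree}. With subscripts denoting repetition, it begins as follows.

\begin{center}
\begin{forest}
[{$[\overline{1_2}]\qquad[\overline{2_2}]$}
 [{$[\overline{2_2,1_2}]$}
  [{$[\overline{2_2,1_4}]$}
   [{$[\overline{2_2,1_6}]$}]
   [{$[\overline{2_2,1_2,2_2,1_4}]$}]]
  [{$[\overline{2_4,1_2}]$}
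   [{$[\overline{2_4,1_2,2_2,1_2}]$}]
   [{$[\overline{2_6,1_2}]$}]]]]
\end{forest}
\end{center}

This note concerns the values of modular functions on the tree. By a modular function we mean a holomorphic function $f$ on the upper half plane $\HH$ that is invariant under $\Gamma=\mathrm{PSL}(2,\Z)$; no condition at the cusp is needed. A real quadratic irrationality $w$ determines a closed geodesic $C_w$ on $\Gamma\backslash\HH$, and the normalized value of $f$ at $w$ is the mean
$$
f^{nor}(w)=\frac{1}{\mathrm{length}(C_w)}\int_{C_w}f\,ds
$$
with respect to hyperbolic arc length.

These cycle integrals were introduced by Duke, Imamo\u{g}lu and T\'oth \cite{DIT} and by Kaneko \cite{Kaneko}, whose computations with the $j$-function led him to conjectures about the values on the Markov tree. The two theorems below, which address those conjectures, are due to Bengoechea and Imamo\u{g}lu \cite[Theorems 1.1 and 1.2]{BI}. A \emph{branch} $B$ is a downward path $w_1^B,w_2^B,\dots$ in the tree that always goes left or always goes right, and $w_0^B$ is the predecessor of $w_1^B$ on that side (see Section~\ref{sec:tree}).

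\begin{theorem}\label{convergence}
For every modular function $f$ and every branch $B$,
$$
\lim_{n\to\infty}f^{nor}(w_n^B)=f^{nor}(w_0^B).
$$
\end{theorem}

\begin{theorem}\label{interlace}
For every modular function $f$ and every branch $B$ there is an $N_{f,B}$ with the following property. If $n\geq N_{f,B}$, then the real part of $f^{nor}(w_{n+1}^B)$ lies between the real parts of $f^{nor}(w_0^B)$ and $f^{nor}(w_n^B)$, and the same holds for the imaginary parts.
\end{theorem}

Here ``between'' allows equality, as it must for constant $f$. We will see that, for the real and for the imaginary parts separately, either the three numbers coincide for all large $n$ or both inequalities are strict for all large $n$.

The proofs in \cite{BI} write each cycle integral as a sum over a cycle of quadratics, divide the sum into ranges, and compare continued fractions term by term. This is done once for each theorem. Murakami \cite{Murakami} streamlined the method and extended Theorem~\ref{convergence} to periods with several repeated blocks; he does not treat interlacing. For the real part of $j^{nor}$, Theorem~\ref{convergence} also follows from the convexity theorem of Bengoechea, Herrero and Imamo\u{g}lu \cite{BHI}.

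We replace the term by term estimates with one identity, Theorem~\ref{exact}, from which each theorem follows in a few lines. Continued fractions serve only to identify the geodesics on a branch as those of matrices $A^nC$. We keep two ideas of \cite{BI}, both also used in \cite{Murakami}: the $n$-th cycle integral is compared with $n$ times the one at $w_0^B$, and the two endpoints of the geodesic are handled separately. We work in a coordinate where $A$ is a dilation, as Kaneko does, following Hecke, to define the values in \cite{Kaneko}. The additional observation is that in this coordinate the contribution of each endpoint is a difference of two values of a fixed analytic function.

Section 2 recalls the standard facts we need, and Section 3 attaches the matrices $A$ and $C$ to a branch. Section 4 contains the identity and the proof of Theorem~\ref{convergence}. Theorem~\ref{interlace} is proved in Section 5.

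\section{Preliminaries}

\subsection{Cycle integrals}

Let $M\in\SL(2,\R)$ be hyperbolic, and let $f$ be holomorphic on $\HH$ with $f\circ M=f$. The axis of $M$ is the geodesic joining its two fixed points. We write $I_f(M)$ for the integral of $f\,ds$ over the segment of the axis between a point $z_0$ and $Mz_0$. It does not depend on the point $z_0$ of the axis, and since $\SL(2,\R)$ acts by isometries,
\begin{equation}\label{conjugation}
I_{f\circ\sigma}(\sigma^{-1}M\sigma)=I_f(M)\qquad(\sigma\in\SL(2,\R)).
\end{equation}
If $M\in\SL(2,\Z)$ fixes the quadratic irrationality $w$, then this segment covers $C_w$ a whole number of times. Hence, for a modular function $f$,
\begin{equation}\label{mean}
f^{nor}(w)=I_f(M)/I_1(M),
\end{equation}
whether or not $M$ generates the stabilizer of $w$.

We will use the familiar expression of $I_f(M)$ as a contour integral.

\begin{lemma}\label{contour}
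Suppose that $M$ has repelling fixed point $\xi$ and attracting fixed point $1/\eta$, where $\xi,\eta\in\R$ and $1/0=\infty$. Then for every $z_0\in\HH$, and along any path in $\HH$,
$$
I_f(M)=\int_{z_0}^{Mz_0}f(z)\left(\frac1{z-\xi}+\frac{\eta}{1-\eta z}\right)dz.
$$
\end{lemma}

\begin{proof}
For one choice of sign, $\zeta=\pm(z-\xi)/(1-\eta z)$ is an isometry of $\HH$. In the coordinate $\zeta$, the map $M$ is multiplication by a number greater than $1$, its axis is the positive imaginary axis, and the integrand is $f\,d\zeta/\zeta$. Going up the axis we have $d\zeta/\zeta=ds$, so the formula holds for $z_0$ on the axis. The integrand is holomorphic and $M$-invariant, so by Cauchy's theorem the integral depends neither on the path nor on $z_0$.
\end{proof}

\subsection{Continued fractions}

For a nonempty word $u=(a_1,\dots,a_{2r})$ of positive integers, of even length, let $[\overline u]$ be the ordinary continued fraction with period $u$, and put
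$$
M_u=\begin{pmatrix}a_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}a_{2r}&1\\1&0\end{pmatrix}\in\SL(2,\Z).
$$
Then $M_{uv}=M_uM_v$. Since $M_uz=[a_1,\dots,a_{2r},z]$, the matrix $M_u$ fixes $[\overline u]$. All entries of $M_u$ are positive. Any matrix in $\SL(2,\Z)$ with positive entries has trace at least $3$, and so is hyperbolic.

\section{Markov tree}\label{sec:tree}

Each vertex of the tree, from $[\overline{2_2,1_2}]$ downwards, carries a pair of words $(u,v)$. The Markov quadratic at the vertex is $[\overline{vu}]$, its \emph{left predecessor} is $[\overline u]$, and its \emph{right predecessor} is $[\overline v]$. The first vertex has $u=(1,1)$ and $v=(2,2)$. The left child of $(u,v)$ is $(u,vu)$, and the right child is $(vu,v)$. This is the tree of \cite{BI}.

Let $B$ be a branch whose first vertex, or \emph{tip}, carries $(u,v)$. Its $n$-th vertex carries $(u,vu^{n-1})$ if $B$ goes left, and $(v^{n-1}u,v)$ if $B$ goes right. Thus, for $n\geq1$,
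\begin{align*}
w_0^B&=[\overline u],& w_n^B&=[\overline{vu^n}]&&\text{on a left branch,}\\
w_0^B&=[\overline v],& w_n^B&=[\overline{v^nu}]&&\text{on a right branch.}
\end{align*}
Put $(A,C)=(M_u,M_v)$ in the first case and $(A,C)=(M_v,M_u)$ in the second. As $CA^n$ is conjugate to $A^nC$ in $\SL(2,\Z)$, equations \eqref{conjugation} and \eqref{mean} give in both cases
\begin{equation}\label{branch}
f^{nor}(w_0^B)=\frac{I_f(A)}{I_1(A)},\qquad
f^{nor}(w_n^B)=\frac{I_f(A^nC)}{I_1(A^nC)}\quad(n\geq1).
\end{equation}
The description of Markov's theory by such matrix products goes back to Cohn \cite{Cohn}. All we need to know about $A$ and $C$ is that their entries are positive.

\section{Convergence property}

Both theorems rest on the following identity.

\begin{theorem}\label{exact}
Let $A,C\in\SL(2,\Z)$ have positive entries, let $\varepsilon>1$ be the larger eigenvalue of $A$, and put $\lambda=\varepsilon^{-2}$. For every modular function $f$ there is a function $H_f$, holomorphic near $0$, such that
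$$
I_f(A^nC)=nI_f(A)+H_f(\lambda^n)
$$
for all sufficiently large $n$.
\end{theorem}

\begin{proof}
Positivity of the entries gives $\tr(A^nC)\geq\tr(A^n)>\varepsilon^n$. By \eqref{conjugation} we may conjugate $A$ and $C$ by some $\sigma\in\SL(2,\R)$, and replace $f$ by $f\circ\sigma$, so that
$$
A=\begin{pmatrix}\varepsilon&0\\0&\varepsilon^{-1}\end{pmatrix},\qquad
C=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL(2,\R),\qquad f(\lambda z)=f(z).
$$
The trace inequality now says that $a\varepsilon^n+d\varepsilon^{-n}>\varepsilon^n$ for all $n\geq 1$, so $a>0$.

\medskip
\noindent\textbf{The fixed points.} For $t=\lambda^n$ we have
$$
\varepsilon^{-n}A^nC=\begin{pmatrix}a&b\\tc&td\end{pmatrix}.
$$
The larger eigenvalue of this matrix is $\mu=\frac12\bigl(a+td+\sqrt{(a+td)^2-4t}\,\bigr)$. Since $a>0$, both $\mu$ and $\kappa=\mu-td$ are holomorphic functions of $t$ near $0$, with value $a$ at $0$. The characteristic equation $(\mu-a)\kappa=tbc$ shows that $\binom{\kappa}{tc}$ is an eigenvector for $\mu$, and that $\binom{-b}{\kappa}$ is one for the other eigenvalue $a-\kappa$. So for large $n$ the repelling and attracting fixed points of $A^nC$ are $x$ and $1/(ty)$, where
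$$
x=-b/\kappa,\qquad y=c/\kappa.
$$
The functions $x$ and $y$ are holomorphic near $t=0$ and real for real $t$.

\medskip
\noindent\textbf{The integral.} Apply Lemma~\ref{contour} with $z_0=C^{-1}i$, so that $A^nCz_0=i/t$. Take a fixed path from $z_0$ to $i$ and continue along the imaginary axis. Writing $\frac1{z-x}=\frac1z+\frac{x}{z(z-x)}$ on the second part, we get
\begin{equation}\label{split}
I_f(A^nC)=R(t)+\int_i^{i/t}f(z)\left(\frac1z+\frac{x}{z(z-x)}+\frac{ty}{1-tyz}\right)dz,
\end{equation}
where
$$
R(t)=\int_{z_0}^{i}f(z)\left(\frac1{z-x}+\frac{ty}{1-tyz}\right)dz.
$$
The function $R$ is holomorphic near $0$, because its path is compact and the denominators do not vanish on it when $t=0$.

Since $f(\lambda z)=f(z)$, the function $f$ is bounded on the positive imaginary axis. Therefore the integrals along this axis
$$
\Phi(\xi)=\int_i^{i\infty}\frac{\xi f(z)}{z(z-\xi)}\,dz,\qquad
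\Psi(\xi)=\int_0^{i}\frac{\xi f(z)}{1-\xi z}\,dz
$$
converge locally uniformly in the strip $|\im\xi|<1$ and are holomorphic there. (If $|\im\xi|\leq1-\delta$, then $|z-\xi|\geq\delta|z|$ in the first and $|1-\xi z|\geq\delta$ in the second.)

For $t=\lambda^n$ the substitution $z\mapsto z/t$ leaves $f$ unchanged, and gives
$$
\int_{i/t}^{i\infty}\frac{xf(z)}{z(z-x)}\,dz=\Phi(tx),\qquad
\int_0^{i/t}\frac{tyf(z)}{1-tyz}\,dz=\Psi(y).
$$
Hence the three terms of the integral in \eqref{split} contribute $nI_f(A)$, $\Phi(x)-\Phi(tx)$ and $\Psi(y)-\Psi(ty)$. This is the required identity, with
$$
H_f(t)=R(t)+\Phi(x)-\Phi(tx)+\Psi(y)-\Psi(ty).
$$
The arguments $x,tx,y,ty$ are holomorphic in $t$ and real at $t=0$, so $H_f$ is holomorphic near $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{convergence}]
Take $A$ and $C$ as in \eqref{branch}, and put $g=f-f^{nor}(w_0^B)$, so that $I_g(A)=0$. Let $\ell=I_1(A)>0$ and $\ell_n=I_1(A^nC)$. Theorem~\ref{exact}, applied to $g$ and to the constant function $1$, gives for large $n$
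\begin{equation}\label{difference}
f^{nor}(w_n^B)-f^{nor}(w_0^B)=\frac{H_g(\lambda^n)}{\ell_n},\qquad
\ell_n=n\ell+H_1(\lambda^n).
\end{equation}
As $H_g$ and $H_1$ are bounded near $0$, the difference is $O(1/n)$.
\end{proof}

\section{Interlacing property}

So far we have used only that $H_g$ and $H_1$ are bounded. Interlacing comes from their power series.

\begin{proof}[Proof of Theorem~\ref{interlace}]
Let $r_n$ be the real part of $f^{nor}(w_n^B)-f^{nor}(w_0^B)$. We must show that $r_{n+1}$ lies between $0$ and $r_n$ for large $n$. For small real $t$, the real part $h(t)$ of $H_g(t)$ is a convergent power series in $t$, and $r_n=h(\lambda^n)/\ell_n$ by \eqref{difference}.

If this series is zero, then $r_n=0$ for all large $n$ and we are done. Otherwise $h(t)=\alpha t^k(1+O(t))$ with $\alpha\neq0$ and $k\geq0$, so $r_n\neq0$ for large $n$. By \eqref{difference} we have $\ell_{n+1}-\ell_n=\ell+O(\lambda^n)$ and $\ell_{n+1}=n\ell+O(1)$. Therefore
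$$
\frac{r_{n+1}}{r_n}=\lambda^k\bigl(1+O(\lambda^n)\bigr)\frac{\ell_n}{\ell_{n+1}}
=\lambda^k\left(1-\frac1n+O\Bigl(\frac1{n^2}\Bigr)\right),
$$
which lies strictly between $0$ and $1$ for large $n$. Taking imaginary parts in place of real parts throughout completes the proof.
\end{proof}

\begin{rk}
The case $h(0)=0$ occurs on every branch, even for nonconstant $f$. Indeed, $H_g(0)$ depends linearly on $f$, so it vanishes for some nonzero linear combination $f$ of $j$ and $j^2$. For such an $f$, an upper bound for $|H_g(\lambda^n)-H_g(0)|$ does not determine the sign of $r_n$. This is where it matters that Theorem~\ref{exact} is an identity with an analytic remainder.
\end{rk}

\begin{thebibliography}{9}

\bibitem{Aigner}
M. Aigner, \emph{Markov's theorem and 100 years of the uniqueness conjecture}, Springer, Cham, 2013.

\bibitem{BHI}
P. Bengoechea, S. Herrero and \"O. Imamo\u{g}lu, \emph{A Lyapunov exponent attached to modular functions}, J. Lond. Math. Soc. (2) \textbf{113} (2026), no.~2, Paper No.~e70460; arXiv:2503.16343.

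\bibitem{BI}
P. Bengoechea and \"O. Imamo\u{g}lu, \emph{Cycle integrals of modular functions, Markov geodesics and a conjecture of Kaneko}, Algebra Number Theory \textbf{13} (2019), no.~4, 943--962; arXiv:1805.08029.

\bibitem{Cohn}
H. Cohn, \emph{Approach to Markoff's minimal forms through modular functions}, Ann. of Math. (2) \textbf{61} (1955), 1--12.

\bibitem{DIT}
W. Duke, \"O. Imamo\u{g}lu and \'A. T\'oth, \emph{Cycle integrals of the $j$-function and mock modular forms}, Ann. of Math. (2) \textbf{173} (2011), 947--981.

\bibitem{Kaneko}
M. Kaneko, \emph{Observations on the `values' of the elliptic modular function $j(\tau)$ at real quadratics}, Kyushu J. Math. \textbf{63} (2009), 353--364.

\bibitem{Murakami}
Y. Murakami, \emph{A continuity of cycle integrals of modular functions}, Ramanujan J. \textbf{55} (2021); arXiv:1911.03820.

\end{thebibliography}

\end{document}
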